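\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\Gr}{\mathcal G}
\newcommand{\pp}{\mathbf p}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Mirkovi\'c-Vilonen polytopes in type A]
{A short computation of Mirkovi\'c-Vilonen polytopes in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Kogan parametrized the Mirkovi\'c-Vilonen cycles in type A by
Kostant pictures and computed the vertices of their moment polytopes by an
algorithm called collapse. We give a short proof of both results, using linear
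algebra of lattices. The main step is to show that a generic lattice remains
generic when it is intersected with a coordinate hyperplane. This holds because
the intersection map has an explicit section through every point.

\vspace{3mm}
\noindent (Mathematics subject classification number: 14M15)
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be $GL_n$ or $SL_n$, and put $\OO=\CC[[t]]$ and $\KK=\CC((t))$. The
diagonal torus $T$ acts on the loop Grassmannian $\Gr=G(\KK)/G(\OO)$ with one
fixed point $\underline\lambda$ for each coweight $\lambda$. Let $N$ and $N^-$
be opposite maximal unipotent subgroups normalized by $T$, and set
\[
S_{\alpha,\beta}=N(\KK)\underline\alpha\cap N^-(\KK)\underline\beta .
\]
An irreducible component of $\overline{S_{\alpha,\beta}}$ is an
\emph{MV-cycle} with highest coweight $\alpha$, and its image under the moment
map is an \emph{MV-polytope}. The cycles give bases of representations of the
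dual group~\cite{MV}, and the polytopes count weight and tensor product
multiplicities~\cite{A}.

Anderson and Kogan~\cite{AK} cut $\Gr$ into pieces, indexed by a coweight and a
Kostant picture, whose closures are the MV-cycles. Their main theorem finds the
vertices of each MV-polytope by collapsing the picture along one column after
another. A point of $\Gr$ is a lattice in $\KK^n$, and their idea, which we
keep, is that collapse describes the intersection of a sufficiently general
lattice with a coordinate hyperplane. The difficulty is to know that the
intersection is again sufficiently general. In~\cite{AK} this takes three
notions of compatibility between lattices and pictures, an analysis of the
ancestry of loops under repeated collapses, and a perturbation argument inside
a double induction.

Kamnitzer~\cite{K} later characterized MV-polytopes by tropical Pl\"ucker
relations and recovered the collapse algorithm from them. His proof, which is
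not limited to type A, uses the results of Berenstein, Fomin and
Zelevinsky~\cite{BFZ,BZ} on generalized minors to parametrize the cycles once
for each reduced word, and then compares the parametrizations along braid
moves. Related constructions on configuration spaces of flags are due to
Goncharov and Shen~\cite{GS} and to Hong, Shen and Weng~\cite{HSW}.
Ehrig~\cite{E} obtained another description of the vertices from the galleries
of~\cite{GL}, using root operators and retractions of the affine building.

We deal with the difficulty directly. Suppose that $Y\in S_{\alpha,\beta}$, and
move its intersection with the $i$th coordinate hyperplane inside the
corresponding variety of rank $n-1$. The motion lifts to $Y$ in two ways, one
in $N(\KK)$ and one in $N^-(\KK)$. The two lifts differ by a single vector. The
coordinates of this vector to the right of $i$ can be absorbed in $N(\KK)$, and
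those to the left in $N^-(\KK)$. So the motion lifts to $S_{\alpha,\beta}$, and
genericity passes to the intersection (Proposition~\ref{prop:section}). After
that only one collapse has to be understood, and this comes down to finding the
order of the pole of a general linear combination of vectors.

The statements below and the formula for the vertices in terms of a lattice are
from~\cite{AK}. The functions $D_I$ and the convexity argument of
Section~\ref{sec:moment} are variants of those in~\cite{AK,K}. Intersection
with a coordinate subspace is one factor of a parabolic retraction, a tool
applied to MV-cycles in~\cite{BrG,BaG} for standard parabolic subgroups; among
hyperplanes, these correspond to the first or last column. Splitting a
unipotent group into its parts in $N$ and $N^-$ is familiar from the local
study of Richardson varieties~\cite{KWY}. What we believe to be new is the use
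of this splitting to lift across an arbitrary column, and the resulting proof.
Apart from elementary algebraic geometry, the only result we quote is the
convexity theorem for the moment map, stated in Section~\ref{sec:moment}. In
particular we assume no result of~\cite{AK}, \cite{K} or~\cite{MV}.

Section~\ref{sec:main} gives the definitions and states the theorems.
Section~\ref{sec:comb} contains two counting lemmas. In
Section~\ref{sec:lattices} we put coordinates on the pieces, construct the
section, and collapse generic lattices. In Section~\ref{sec:moment} we pass to
moment images and finish the proofs.

\section{Main results}\label{sec:main}

\subsection{Lattice model}

Let $V=\KK^n$, with basis $e_1,\dots,e_n$. We call the indices \emph{columns}
and write $[a..b]=\{a,\dots,b\}$. A \emph{lattice} is an $\OO$-submodule $Y$
with $t^R\OO^n\subseteq Y\subseteq t^{-R}\OO^n$ for some $R$. For fixed $R$ the
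lattices form a closed subvariety $\Gr_R$ of the variety of all subspaces of
$t^{-R}\OO^n/t^R\OO^n$, and the loop Grassmannian of $GL_n$ is the union of the
$\Gr_R$. Varieties are reduced and carry the Zariski topology. The $T$-fixed
points are the lattices $\underline\lambda=\bigoplus_i\OO\,t^{-\lambda_i}e_i$
with $\lambda\in\ZZ^n$.

For a set $I$ of columns, let $V_I$ be the $\KK$-span of the $e_i$ with
$i\in I$, and let $Y_I=Y\cap V_I$. This is a lattice in $V_I$. All our
constructions apply to it, with the columns $I$ in their natural order and with
their original labels. The group $N(\KK)$ consists of the linear maps $g$ with
$ge_a\in e_a+V_{[a+1..n]}$ for all $a$, and $N^-(\KK)$ of those with
$ge_a\in e_a+V_{[1..a-1]}$. With this choice $\alpha$ is the highest coweight of
$S_{\alpha,\beta}$ in the usual order; see~\eqref{eq:ends}.

The relative dimension of $Y_I$ is
\[
D_I(Y)=\dim_\CC\big(Y_I/t^R\OO^I\big)-R|I|\qquad(R\gg0),
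\]
and we put $\delta_i(Y)=D_{\{i\}}(Y)$. For $f\in\KK$, let $\deg f$ be the
largest $j$ such that $t^{-j}$ occurs in $f$, with $\deg0=-\infty$. Let
$h_i(Y)$ be the largest degree of the $i$th coordinate of a vector in $Y$. For
$i\in I$, the $i$th coordinate maps $Y_I$ onto $t^{-h_i(Y_I)}\OO$ with kernel
$Y_{I\setminus i}$. Hence
\begin{equation}\label{eq:h}
h_i(Y_I)=D_I(Y)-D_{I\setminus i}(Y).
\end{equation}

We work with $GL_n$. The loop Grassmannian of $SL_n$ is the part where
$D_{[1..n]}=0$, with the same unipotent orbits and torus orbits. So the results
for $SL_n$ are the cases $\sum\lambda_i=0$ of those below.

\subsection{Kostant pictures and MV-cycles}

A \emph{loop} is an interval $[a..b]$ of columns with $a<b$. Its left and right
\emph{ends} are $a$ and $b$, its \emph{length} is $b-a$, and it \emph{passes
through} each column it contains. A \emph{Kostant picture} $\pp$ is a finite
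multiset of loops. We order its loops by inclusion, putting the copies of a
repeated loop in some linear order. Write $|\pp|$ for the number of loops,
$\operatorname{len}(\pp)$ for the sum of their lengths, and $l_i$ for the
number with left end $i$. The loops with both ends in $[a..b]$ form a picture
$\pp_{[a..b]}$.

The picture $\pp(Y)$ of a lattice $Y$ contains the loop $[a..b]$ with
multiplicity
\[
\dim\frac{Y_{[a..b]}}{Y_{[a+1..b]}+Y_{[a..b-1]}}
=\big(D_{[a..b]}-D_{[a+1..b]}-D_{[a..b-1]}+D_{[a+1..b-1]}\big)(Y).
\]
Given $\pp$ and $\lambda\in\ZZ^n$, we always write $\delta_i=\lambda_i-l_i$.
The \emph{piece} $M(\pp,\lambda)$ is the set of lattices with $\pp(Y)=\pp$ and
$\delta_i(Y)=\delta_i$ for all $i$. The pieces partition $\Gr$. By
inclusion-exclusion and induction on $b-a$, a lattice $Y$ lies in
$M(\pp,\lambda)$ if and only if
\begin{equation}\label{eq:piece}
D_{[a..b]}(Y)=\sum_{j\in[a..b]}\delta_j+|\pp_{[a..b]}|
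\qquad\text{for all }a\le b.
\end{equation}
Note that $\pp(Y_{[a..b]})=\pp(Y)_{[a..b]}$, and that
$\delta_i(Y_I)=\delta_i(Y)$ for $i\in I$.

Two lattices have the same \emph{torus orbit type} if the closures of their
$T$-orbits contain the same fixed points.

\begin{theorem}[\cite{AK}]\label{thm:cycles}
The piece $M(\pp,\lambda)$ is a smooth irreducible variety of dimension
$\operatorname{len}(\pp)$, and it is a finite union of torus orbit types. As
$\pp$ varies, $\overline{M(\pp,\lambda)}$ runs exactly once through the
MV-cycles with highest coweight $\lambda$.
\end{theorem}

\subsection{Vertices of MV-polytopes}

Fix a column $i$ and consider the loops of $\pp$ through $i$. The \emph{level}
of such a loop is the largest size of a chain of these loops having it at the
top. Loops of one level are incomparable, so they can be listed as
$[a_1..b_1],\dots,[a_k..b_k]$ with
\begin{equation}\label{eq:level}
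a_1<\dots<a_k\le i\le b_1<\dots<b_k .
\end{equation}
Replace them by the $k-1$ \emph{joins} $[a_j..b_{j+1}]$. Do this on every
level, and keep the loops that miss $i$. No loop now has an end at $i$, so we
may delete this column. The resulting picture $\hat\pp_i$, on the columns
$[1..n]\setminus i$, is the \emph{collapse} of $\pp$ along $i$.

For a permutation $w$ of $[1..n]$, collapse $\pp$ along $w(1),\dots,w(n)$ in
turn. Let $q_i$ be the amount by which the number of loops drops when column
$i$ is collapsed, and define a coweight $\nu(w)$ by
\[
\nu(w)_i=\lambda_i-l_i+q_i .
\]

\begin{theorem}[\cite{AK}]\label{thm:vertices}
The moment map image of $\overline{M(\pp,\lambda)}$ is a convex polytope whose
set of vertices is $\{\nu(w)\}$, where $w$ runs over all permutations of
$[1..n]$.
\end{theorem}

For example, let $\pp=\{[1..2],[2..3]\}$ and $\lambda=(1,1,0)$, so that
$\delta=0$. Collapse along any column leaves one loop on the other two columns.
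Thus $\nu(w)$ has a $0$ in position $w(3)$ and a $1$ elsewhere, and the polytope
is a triangle.

\section{Combinatorics of a single collapse}\label{sec:comb}

Let $\ch_i(\pp)$ be the largest size of a chain of loops of $\pp$ through $i$,
that is, the number of levels. It is $0$ if no loop passes through $i$.

\begin{lemma}\label{lem:count}
For all $a\le b$ we have
$|(\hat\pp_i)_{[a..b]}|=|\pp_{[a..b]}|-\ch_i(\pp_{[a..b]})$. In particular,
$|\pp|-|\hat\pp_i|=\ch_i(\pp)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:level}, the loops of a given level that lie in $[a..b]$ are
consecutive. A join lies in $[a..b]$ exactly when both loops being joined do.
So the count drops by one for each level that has a loop in $[a..b]$. A loop in
$[a..b]$ has the same level in $\pp_{[a..b]}$ as in $\pp$, so there are
$\ch_i(\pp_{[a..b]})$ such levels.
\end{proof}

For $0\le a\le n-1$, let $s_a$ be the number of loops $[k..n]$ of $\pp$ with
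$k\le a$. Thus $0=s_0\le s_1\le\dots\le s_{n-1}$.

\begin{lemma}\label{lem:chain}
We have $\ch_n(\pp)=s_{n-1}$, and for $i<n$,
\[
\ch_i(\pp)=\max_{1\le a\le i}\big(s_a+\ch_i(\pp_{[a..n-1]})\big).
\]
\end{lemma}

\begin{proof}
The loops with right end $n$ form a chain, which proves the first statement.
For $a\le i<n$, the loops counted by $s_a$ pass through $i$ and contain every
loop of $\pp_{[a..n-1]}$. This gives the inequality $\ge$. Conversely, given a
chain through $i$, let $a$ be the left end of its largest loop not ending at
$n$, or let $a=i$ if there is none. At most $s_a$ loops of the chain end at
$n$, and the rest lie in $[a..n-1]$.
\end{proof}

\begin{remark}
If a loop $[a..b]$ through $i$ is drawn as a ball in position $(a,b)$ of a
matrix, collapse is one step of the matrix-ball construction
\cite[Section~4.2]{F}. An algebraic reformulation of collapse is also given
in~\cite{K}.
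\end{remark}

\section{Generic lattices and their collapses}\label{sec:lattices}

Call a $\KK$-valued function on a variety \emph{regular} if it is a Laurent
polynomial in $t$ whose coefficients are regular functions. We use the same
word for vectors and matrices. If $g$ is a regular matrix of determinant $1$,
then $g^{-1}$ is regular, and $x\mapsto g(x)Y$ is a morphism to some $\Gr_R$
for each lattice $Y$. Up to a constant, $D_I$ is the dimension of the
intersection with a fixed subspace. So $D_I$ is upper semicontinuous on
$\Gr_R$, its level sets are locally closed, and $Y\mapsto Y_I$ is a morphism on
each level set.

\subsection{Triangular bases}

For a permutation $w$, define a coweight $\mu^w(Y)$ by
\begin{equation}\label{eq:mu}
\mu^w(Y)_{w(k)}=h_{w(k)}\big(Y_{w([k..n])}\big)
=D_{w([k..n])}(Y)-D_{w([k+1..n])}(Y).
\end{equation}
Let $w_0$ be the permutation that reverses the columns.

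\begin{lemma}\label{lem:basis}
The orbit $N(\KK)\underline\alpha$ is the set of lattices with
$\mu^\id(Y)=\alpha$. On its intersection with any $\Gr_R$ there is a regular
matrix $g_Y\in N(\KK)$ with $g_Y\underline\alpha=Y$. The same holds for
$N^-(\KK)$ and $\mu^{w_0}$, with a matrix $g^-_Y$.
\end{lemma}

\begin{proof}
The group $N(\KK)$ preserves $V_{[a..n]}$ and the $a$th coordinate on it, so it
preserves $\mu^\id$. Conversely, suppose that $\mu^\id(Y)=\alpha$. Let $C$ be
the $\CC$-span of all $t^{-j}e_a$ with $j>\alpha_a$. Any vector can be moved
into $C$, one coordinate at a time, by subtracting elements of $Y_{[1..n]}$,
$Y_{[2..n]}$, and so on. Also $Y\cap C=0$: if the first nonzero coordinate of a
vector of $Y$ is the $a$th, then it has degree at most $\alpha_a$. Thus
$V=Y\oplus C$.

Let $y_a$ be the component of $t^{-\alpha_a}e_a$ in $Y$. It is regular in $Y$,
because the subspaces complementary to $C$ form a standard affine chart of the
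Grassmannian. The reduction just described shows that
$y_a\in t^{-\alpha_a}e_a+V_{[a+1..n]}$. It follows by descending induction that
$y_a,\dots,y_n$ is an $\OO$-basis of $Y_{[a..n]}$. Put
$g_Ye_a=t^{\alpha_a}y_a$. For $N^-$, reverse the order of the columns.
\end{proof}

We call $y_1,\dots,y_n$ the \emph{triangular basis} of $Y$.

\subsection{Coordinates on the pieces}

A lattice $Y\in M(\pp,\lambda)$ contains $\underline\delta$ with codimension
$|\pp|$, so it lies in $t^{-|\pp|}\underline\delta$. By~\eqref{eq:piece}, the
piece is therefore a locally closed subset of some $\Gr_R$. From
\eqref{eq:piece} and~\eqref{eq:mu} we also get
\begin{equation}\label{eq:ends}
\mu^\id(Y)=\lambda,\qquad
\mu^{w_0}(Y)=\lambda-\sum_{[a..b]\in\pp}(\epsilon_a-\epsilon_b),
\end{equation}
where $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\ZZ^n$.

Let $n\ge2$. Denote by $M'$ the piece on the columns $[1..n-1]$ with picture
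$\pp_{[1..n-1]}$ and with the same $\delta_1,\dots,\delta_{n-1}$. Let $F$ be
the set of tuples $f=(f_1,\dots,f_{n-1})$ such that
\[
f_a\in\CC t^{-1}\oplus\dots\oplus\CC t^{-s_a},\qquad
\deg f_a=s_a\ \text{ whenever }s_a>s_{a-1}.
\]
This is a nonempty open subset of a vector space of dimension $\sum_a s_a$.
Put $m=\delta_n+s_{n-1}$.

\begin{prop}\label{prop:coord}
For $Y'\in M'$ with triangular basis $y_1,\dots,y_{n-1}$ and for $f\in F$, let
\begin{equation}\label{eq:coord}
\pi(Y',f)=Y'+\OO\Big(t^{-m}e_n+\sum_a f_ay_a\Big).
\end{equation}
Then $\pi$ is an isomorphism from $M'\times F$ onto $M(\pp,\lambda)$.
\end{prop}

\begin{proof}
By \eqref{eq:h} and~\eqref{eq:piece}, a lattice $Y$ is in $M(\pp,\lambda)$ if
and only if $Y'=Y_{[1..n-1]}$ is in $M'$ and
\begin{equation}\label{eq:last}
h_n(Y_{[a+1..n]})=m-s_a\qquad(0\le a\le n-1).
\end{equation}
The condition for $a=0$ says that $Y=Y'+\OO(t^{-m}e_n+v)$ for some
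$v\in V_{[1..n-1]}$, which is unique modulo $Y'$. Equivalently, $Y$ has the
form~\eqref{eq:coord} for unique $f_a\in t^{-1}\CC[t^{-1}]$. Since the basis is
triangular, a vector
\[
x\,t^{-m}e_n+\sum_k(xf_k+x_k)y_k\qquad(x,x_k\in\OO)
\]
of $Y$ lies in $V_{[a+1..n]}$ exactly when $xf_k+x_k=0$ for all $k\le a$. The
$x$ that occur are thus those with $xf_1,\dots,xf_a\in\OO$, and
\[
h_n(Y_{[a+1..n]})=m-\max(0,\deg f_1,\dots,\deg f_a).
\]
So~\eqref{eq:last} is equivalent to $f\in F$, and $\pi$ is a bijection.

The basis of $\pi(Y',f)$ displayed in~\eqref{eq:coord} is regular and its
determinant is a fixed power of $t$, so $\pi$ is a morphism. In the other
direction, $Y\mapsto Y'$ is a morphism, and
$t^{-m}e_n+v=g_Y^-(t^{-m}e_n)$ gives a regular choice of $v$. The coordinates
of $v$ in the basis $y_a$ are regular because $g_{Y'}^{-1}$ is, and the $f_a$
are their polar parts.
\end{proof}

\begin{cor}\label{cor:pieces}
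Each piece $M(\pp,\lambda)$ is nonempty, smooth and irreducible of dimension
$\operatorname{len}(\pp)$. Each $S_{\alpha,\beta}$ is a finite union of pieces
$M(\pp,\alpha)$, and their closures are the distinct irreducible components of
$\overline{S_{\alpha,\beta}}$.
\end{cor}

\begin{proof}
For $n=1$ a piece is a point. A loop $[k..n]$ contributes its length $n-k$ to
$\dim F=\sum_a s_a$, so the first statement follows by induction. By
Lemma~\ref{lem:basis} and~\eqref{eq:ends}, $S_{\alpha,\beta}$ is the union of
the $M(\pp,\alpha)$ with
$\sum_{[a..b]\in\pp}(\epsilon_a-\epsilon_b)=\alpha-\beta$. For these pictures
$\operatorname{len}(\pp)$ is the height of $\alpha-\beta$, so they are finite
in number and their pieces have equal dimension. The pieces are disjoint,
irreducible and locally closed, so their closures are distinct.
\end{proof}

\subsection{Generic lattices}

Write $S(Y)=N(\KK)Y\cap N^-(\KK)Y$ for the variety $S_{\alpha,\beta}$ that
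contains $Y$. We call $Y$ \emph{generic} if all the functions $D_I$ are
constant on a neighborhood of $Y$ in $S(Y)$.

\begin{lemma}\label{lem:generic}
Every piece $M$ contains a generic lattice. If $Y\in M$ is generic, then
$D_I(Z)\ge D_I(Y)$ for all $Z\in\overline M$ and all $I$.
\end{lemma}

\begin{proof}
Let $M\subseteq S_{\alpha,\beta}$, and remove from $S_{\alpha,\beta}$ the
closures of its other pieces. By Corollary~\ref{cor:pieces}, what remains is a
nonempty irreducible open subset of $S_{\alpha,\beta}$ contained in $M$. Each
$D_I$ attains its minimum over this set on a nonempty open subset. These
finitely many subsets intersect, and their common points are generic. For the
second statement, the inequality defines a closed set that contains a
neighborhood of $Y$ in the irreducible variety $M$.
\end{proof}

The next proposition is the main step. It applies to every lattice, generic or
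not.

\begin{prop}\label{prop:section}
Let $Y$ be a lattice, $n\ge2$, and $J=[1..n]\setminus i$. There is a morphism
$\sigma\colon S(Y_J)\to S(Y)$ such that $\sigma(Y_J)=Y$ and $\sigma(Z)_J=Z$ for
all $Z$.
\end{prop}

\begin{proof}
Write $Y=Y_J+\OO(e+v)$ with $e=t^{-h_i(Y)}e_i$ and $v\in V_J$. Since $v$ matters
only modulo $Y_J$, we may take its coordinates to be Laurent polynomials. For
$Z\in S(Y_J)$, Lemma~\ref{lem:basis} gives two matrices
\[
g=g_Z\,(g_{Y_J})^{-1},\qquad g^-=g^-_Z\,(g^-_{Y_J})^{-1},
\]
both regular in $Z$ and both carrying $Y_J$ to $Z$. Extend them from $V_J$ to
$V$ by fixing $e$. Then $g\in N(\KK)$ and $g^-\in N^-(\KK)$. Since
$V_J=V_{[i+1..n]}\oplus V_{[1..i-1]}$, there are unique vectors
$u\in V_{[i+1..n]}$ and $u^-\in V_{[1..i-1]}$, regular in $Z$, with
\[
gv+u=g^-v+u^- .
\]
Let $x$ and $x^-$ be the linear maps that fix $V_J$ pointwise and send $e$ to
$e+u$ and $e+u^-$ respectively. Then $x\in N(\KK)$, $x^-\in N^-(\KK)$, and
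\[
xg\,Y=Z+\OO(e+gv+u)=Z+\OO(e+g^-v+u^-)=x^-g^-\,Y .
\]
Call this lattice $\sigma(Z)$. The outer expressions show that $\sigma$ is a
morphism to $S(Y)$, and the inner ones that $\sigma(Z)_J=Z$. For $Z=Y_J$ all
four matrices are the identity.
\end{proof}

\begin{cor}\label{cor:generic}
If $Y$ is generic, then so is $Y_J$ for every nonempty set $J$ of columns.
\end{cor}

\begin{proof}
It is enough to treat $J=[1..n]\setminus i$. Let $U$ be a neighborhood of $Y$
in $S(Y)$ on which all $D_I$ are constant. Then $\sigma^{-1}(U)$ is a
neighborhood of $Y_J$ in $S(Y_J)$. On it, $D_I(Z)=D_I(\sigma(Z))$ is constant
for every $I\subseteq J$.
\end{proof}

\subsection{Collapsing a generic lattice}

\begin{prop}\label{prop:pole}
If $Y\in M(\pp,\lambda)$ is generic, then $h_i(Y)=\delta_i+\ch_i(\pp)$ for
every column $i$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $i=n$ the claim is
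\eqref{eq:last} with $a=0$. Let $i<n$ and $Y'=Y_{[1..n-1]}$. Denote by $z_a$
the $i$th coordinate of the vector $y_a$ in the triangular basis of $Y'$. Then
$z_i\ne0$, and $z_a=0$ for $a>i$. Put
\[
H=\max_{a\le i}\,(s_a+\deg z_a).
\]
For every $f\in F$ we have
\[
h_i\big(\pi(Y',f)\big)
=\max\Big(\deg z_1,\dots,\deg z_i,\ \deg\sum_k f_kz_k\Big)\le H .
\]
Equality holds on a dense subset of $F$. To see this, choose $a$ with
$s_a+\deg z_a=H$. If $s_a=0$, equality always holds. If $s_a>0$, the
coefficient of $t^{-H}$ in $\sum f_kz_k$ is a nonzero linear form on the vector
space in which $F$ is open, as one sees by taking $f_a=t^{-s_a}$ and the other
$f_k$ zero. Equality holds wherever this form does not vanish.

Since $Y$ is generic, \eqref{eq:h} shows that $h_i(\pi(Y',f))=h_i(Y)$ on a
nonempty open subset of $F$. Hence $h_i(Y)=H$. The $s_a$ are nondecreasing and
$y_a,\dots,y_{n-1}$ is a basis of $Y_{[a..n-1]}$, so
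\[
H=\max_{a\le k\le i}\,(s_a+\deg z_k)
=\max_{a\le i}\big(s_a+h_i(Y_{[a..n-1]})\big).
\]
Each $Y_{[a..n-1]}$ is generic by Corollary~\ref{cor:generic}, so by induction
$h_i(Y_{[a..n-1]})=\delta_i+\ch_i(\pp_{[a..n-1]})$. Now
Lemma~\ref{lem:chain} gives $H=\delta_i+\ch_i(\pp)$.
\end{proof}

\begin{cor}\label{cor:collapse}
If $Y\in M(\pp,\lambda)$ is generic and $J=[1..n]\setminus i$, then
$\pp(Y_J)=\hat\pp_i$.
\end{cor}

\begin{proof}
By~\eqref{eq:piece} for the columns $J$ and Lemma~\ref{lem:count}, we must show
that for $a\le b$ in $J$,
\[
D_{[a..b]\setminus i}(Y)
=\sum_{j\in[a..b]\setminus i}\delta_j+|\pp_{[a..b]}|-\ch_i(\pp_{[a..b]}).
\]
If $i\notin[a..b]$, this is~\eqref{eq:piece}. Otherwise the left side is
$D_{[a..b]}(Y)-h_i(Y_{[a..b]})$. The first term is given by~\eqref{eq:piece}.
The second is $\delta_i+\ch_i(\pp_{[a..b]})$ by Proposition~\ref{prop:pole},
because $Y_{[a..b]}$ is generic.
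\end{proof}

\section{Moment map images}\label{sec:moment}

\subsection{Fixed points and vertices}

Let $\Phi\colon\Gr\to\mathbb R^n$ be the moment map of the compact torus in
$T$, normalized by $\Phi(\underline\gamma)=\gamma$ as in~\cite{AP,AK}. We use
the convexity theorem in the following form~\cite{Ati,Bri} (see
also~\cite{A}): \emph{if $X\subseteq\Gr_R$ is closed, irreducible and
$T$-invariant, then $\Phi(X)$ is the convex hull of the coweights $\gamma$ with
$\underline\gamma\in X$.}

The functions $D_I$ are $T$-invariant, and hence so are the pieces. We have
$D_I(\underline\gamma)=\sum_{i\in I}\gamma_i$, so summing~\eqref{eq:mu} gives
\begin{equation}\label{eq:tight}
D_I\big(\underline{\mu^w(Y)}\big)=D_I(Y)\qquad\text{for }I=w([k..n]).
\end{equation}

\begin{lemma}\label{lem:limit}
For every lattice $Y$ and every $w$, the point $\underline{\mu^w(Y)}$ lies in
$\overline{TY}$.
\end{lemma}

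\begin{proof}
After permuting the columns we may assume that $w=\id$. Write
$Y=g_Y\underline\alpha$ with $\alpha=\mu^\id(Y)$, and let
$d=\operatorname{diag}(\tau,\tau^2,\dots,\tau^n)$. Conjugation by $d$ multiplies
the nonzero off-diagonal entries of $g_Y$ by positive powers of $\tau$. So
$dY=dg_Yd^{-1}\underline\alpha$ tends to $\underline\alpha$ as $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem:vertices}
If $Y$ is a generic lattice in a piece $M$, then the vertices of
$\Phi(\overline M)$ are the coweights $\mu^w(Y)$.
\end{lemma}

\begin{proof}
These coweights lie in $\Phi(\overline M)$ by Lemma~\ref{lem:limit}. Let
$\xi\in\mathbb R^n$ satisfy $\xi_{w(1)}<\dots<\xi_{w(n)}$, and put
$I_k=w([k..n])$. Let $\underline\gamma\in\overline M$. The function
$D_{[1..n]}$ is constant on $\overline M$, so summation by parts
and~\eqref{eq:tight} give
\[
\langle\xi,\gamma-\mu^w(Y)\rangle
=\sum_{k=2}^n\big(\xi_{w(k)}-\xi_{w(k-1)}\big)
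\big(D_{I_k}(\underline\gamma)-D_{I_k}(Y)\big).
\]
Every term is nonnegative by Lemma~\ref{lem:generic}, and all terms vanish only
if $\gamma=\mu^w(Y)$. Thus $\mu^w(Y)$ is the unique point of
$\Phi(\overline M)$ where $\xi$ is minimal, and it is a vertex. Every vertex
arises in this way, since it minimizes some $\xi$ with distinct coordinates.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
By~\eqref{eq:ends}, each $M(\pp,\lambda)$ lies in some $S_{\lambda,\beta}$. So
Corollary~\ref{cor:pieces} proves everything except the statement about orbit
types. By semicontinuity, $D_I\ge D_I(Y)$ on $\overline{TY}$. By
Lemma~\ref{lem:limit} and~\eqref{eq:tight}, equality holds at some fixed point
of $\overline{TY}$. Hence the orbit type of $Y$ determines all $D_I(Y)$, and
with them the piece containing $Y$. Only finitely many types occur in a piece,
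because it lies in some $\Gr_R$, which has finitely many fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Choose a generic $Y\in M(\pp,\lambda)$ and a permutation $w$. By Corollaries
\ref{cor:generic} and~\ref{cor:collapse} and induction on $k$, the lattice
$Y_{w([k..n])}$ is generic, and its picture $\pp^{k}$ is obtained by collapsing
$\pp$ along $w(1),\dots,w(k-1)$. For $i=w(k)$, Proposition~\ref{prop:pole} and
Lemma~\ref{lem:count} give
\[
\mu^w(Y)_i=h_i\big(Y_{w([k..n])}\big)=\delta_i+\ch_i(\pp^{k})
=\lambda_i-l_i+q_i .
\]
So $\mu^w(Y)=\nu(w)$, and Lemma~\ref{lem:vertices} finishes the proof.
\end{proof}

\begin{remark}
The same argument shows that collapsing $\pp$ along a set of columns, in any
order, gives $\pp(Y_J)$, where $J$ is the set of remaining columns. This
recovers the theorem of~\cite{AK} that collapses commute.
\end{remark}

\end{document}
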